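# Tails of Velocity Differences in the Two-Dimensional Inverse Cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on forced two-dimensional turbulence find nearly Gaussian velocity differences. Yakhot's closure predicts that the transverse ones are exactly Gaussian, with the Kolmogorov variance $\propto(Pr)^{2/3}$, where $P$ is the pumping rate and $r$ the separation. We bound the tails of their distribution directly from the Navier–Stokes equations, uniformly in the size of the system and in the viscosity. At time $T$ after a start from rest, the tails lie between two Gaussians. The lower one has variance $(1-\varepsilon)DT$ at every large separation, with $D$ explicit and $D\approx0.68P$ for narrow-band forcing. The upper one has variance $C_\gamma r^\gamma T$ for any $\gamma>0$. The Gaussian Kolmogorov law therefore fails throughout the inverse cascade range. It also fails in a steady cascade at small fixed viscosity, at amplitudes that stay bounded while the total energy grows. The same bounds hold for longitudinal differences. The forcing spectrum is assumed to have a power-law tail, which may be arbitrarily weak.

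## 1. Introduction

Kraichnan [1] showed that conservation of energy and enstrophy should drive the energy of a planar flow to large scales. If energy is supplied at the rate $P$ and the scale $l_f$, the expected inertial range at time $t$ is $l_f\ll r\ll L_i=P^{1/2}t^{3/2}$. Early measurements found nearly Gaussian statistics there [2,3]. Yakhot [4] explained this by a closure for the pressure, which gives for the transverse velocity difference

$$\langle e^{\eta\,\delta v}\rangle=\exp\big(\tfrac12C_T\,\eta^2(Pr)^{2/3}\big).\tag{1}$$

It also gives a recursion for all longitudinal moments.

Later simulations complicated this picture. Boffetta, Celani and Vergassola [5] confirmed the Gaussian core. They also saw broader tails, caused by small vortices, and expected this effect to be negligible for $r\gg l_f$. Müller and Krstulovic [6] reported anomalous transverse scaling. Strong vortices steepen the spectrum when the forcing scale is well resolved [7–9]. Rigorous work has given conditional third-order laws [10] and exponential moment bounds in a fixed box [11]. We know of no proof or disproof of (1).

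The equations of motion, on a periodic square of side $L$, are

$$du+(u\cdot\nabla u+\nabla p)\,dt=\nu\Delta u\,dt+dW,\qquad \nabla\cdot u=0,\tag{2}$$

with $0<\nu\le1$. The force is $W=\nabla^\perp\Phi$, where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Phi$ is Gaussian with

$$\langle\Phi(x,t)\Phi(x',t')\rangle=\min(t,t')\,L^{-2}\sum_{k\ne0}q(|k|)e^{ik\cdot(x-x')}.$$

We use units in which $l_f=P=1$, so that $Re=1/\nu$. The spectrum $q$ is continuous and satisfies

$$c_1\le(1+k^2)^m q(k)\le c_2,\qquad 3<m<4,\quad c_1>0.\tag{3}$$

Any band-limited or Gaussian spectrum satisfies (3) after an arbitrarily small multiple of $(1+k^2)^{-m}$ is added. Some broadening of the single-shell force of [4] is necessary in any case. With that force, a flow started from rest remains an eigenfunction of $\Delta$ and has no cascade.

Define

$$2P=\int k^2q\,\frac{d^2k}{(2\pi)^2},\qquad D=\max_{\rho>0}\int k^2q\,J_1(k\rho)^2\,\frac{d^2k}{(2\pi)^2}.\tag{4}$$

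In the narrow-band limit $D\to2P\max J_1^2\approx0.68P$.

For a unit vector $\hat e$ put $\delta_e=\hat e\cdot[u(x+\mathbf r)-u(x)]$ and $r=|\mathbf r|$. This is the transverse difference $\delta v$ if $\hat e\perp\mathbf r$, and the longitudinal difference $\delta u$ if $\hat e\parallel\mathbf r$. Both $\langle\cdot\rangle$ and $\mathrm{Prob}$ include an average over $x$. The vorticity is $\omega$.

**Theorem 1.** Let $0<\varepsilon<1$ and $0\le H<1/2$. There are $C,N$, depending only on $q,H,\varepsilon$, with the following property. Suppose that at some time $t_0$

$$\langle|u(x+z)-u(x)|^2\rangle\le A\max(1,|z|)^{2H}\ \text{ for all }z,\qquad\langle\omega^4\rangle\le A.\tag{5}$$

Let $1\le T\le1/(C\nu)$ and $r\ge C$. Then at time $t_0+T$, for every $\hat e$,

$$\mathrm{Prob}(\delta_e\ge V)\ge\exp\Big(-\frac{(1+\varepsilon)V^2}{2DT}\Big)\qquad\text{if }\ C(A+T+r)^N\le V\le\sqrt L.\tag{6}$$

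For a start from rest, (5) holds with $A=0$, so the bound is unconditional.

**Theorem 2.** Let the flow start from rest and let $0<\gamma\le1$. There are $C,N$, depending only on $q,\gamma$, such that at any time $1\le T\le1/\nu$ and for $r\ge1$,

$$\mathrm{Prob}(|\delta_e|\ge V)\le\exp\Big(-\frac{V^2}{Cr^\gamma T}\Big)\qquad\text{if }\ C(T+r)^N\le V\le\sqrt L.\tag{7}$$

Section 2 derives local balance equations. Section 3 recalls the instanton method, and Section 4 explains the difficulty in making it rigorous. Section 5 contains the main estimate. Sections 6 and 7 complete the proofs and treat transverse and longitudinal differences.

We use standard facts about (2). For initial vorticity in $L^4$ there is a unique solution, with $\omega\in C_tL^4\cap L^2_tH^1$. Itô's formula applies to its weighted $L^\beta$ norms for $2\le\beta\le4$ (see [11,12]). By (3), the pointwise variance rates of $W$ and $\operatorname{curl}W$ are bounded uniformly in $L\ge1$.

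## 2. Equations for Local Energy and Vorticity

We combine local energy and vorticity bounds, following the method of Zelik [13] and Cobb and Koch [14] for flows of infinite energy.

Let $|x|$ be the distance to the origin on the torus, and $B_\rho=\{|x|\le\rho\}$. Fix a smooth radial cutoff $0\le\theta\le1$, equal to $1$ on $B_1$ and supported in $B_2$. Fix $a\in(2+2H,3)$ and a radius $1\le R\le L/100$.

Put $R_n=2^nR$. Let $\chi_n=\theta(x/R_n)$ if $4R_n\le L$, and $\chi_n=1$ otherwise. Define

$$\chi=(1-2^{-a})\sum_{n\ge0}2^{-an}\chi_n,\qquad s(x)=\max(1,|x|/R).$$

Then $\chi=1$ on $B_R$ and $\chi\asymp s^{-a}$. Also $|\nabla\chi|\le C\chi/(Rs)$ and $|\Delta\chi|\le C\chi/R^2$.

For a divergence-free field $w$ put

$$E=\int\chi|w|^2,\qquad\mu=\sup_x\frac{|w(x)|}{R\,s(x)^{a/3}}.$$

Clearly $|w\cdot\nabla\chi|\le C\mu\chi$. The pressure $p=-\Delta^{-1}\partial_i\partial_j(w_iw_j)$ satisfies the corresponding bound

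$$\Big|\int p\,w\cdot\nabla\chi\Big|\le C\mu E.\tag{8}$$

To prove it, take $n$ with $4R_n\le L$ and let $m_n=\sup_{B_{4R_n}}|w|\le C\mu R\,2^{an/3}$. Split $p=p_1+p_2$ according to whether the source lies inside or outside $B_{4R_n}$. Plancherel's theorem gives $\|p_1\|_2\le Cm_n(2^{an}E)^{1/2}$.

The third derivatives of the periodic Green function are bounded by $C|z|^{-3}$. Since $a<3$, the oscillation of $p_2$ on $B_{2R_n}$ is at most

$$CR_n\int_{|z|>4R_n}|w|^2|z|^{-3}\le CR_n^{-2}\,2^{an}E.$$

Because $\int w\cdot\nabla\chi_n=0$, it follows that $|\int p\,w\cdot\nabla\chi_n|\le C2^{an}E\,m_n/R_n$. Multiplying by $2^{-an}$ and summing gives (8).

Suppose now that $w$ solves (2) with an additional solenoidal force $f$ supported in $B_R$. Itô's formula and (8) give

$$dE\le\Big[C(\mu+\nu R^{-2})E+CR^2+2\int w\cdot f\Big]dt+d\mathcal M.\tag{9}$$

Here and below $\mathcal M$ denotes a local martingale.

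Next let $d\zeta+u\cdot\nabla\zeta\,dt=\nu\Delta\zeta\,dt+d\operatorname{curl}W$, where $u$ is divergence-free and equals $w$ outside $B_R$. For $Y_\beta=\int\chi|\zeta|^\beta$, Itô's formula and Hölder's inequality give

$$dY_\beta\le C\big[(\mu+\nu R^{-2})Y_\beta+R^{4/\beta}Y_\beta^{1-2/\beta}\big]dt+d\mathcal M.\tag{10}$$

Finally, let $\vartheta_\varrho$ be a radial mollifier supported in $B_\varrho$. The Biot–Savart law and Newton's theorem give

$$w=\vartheta_\varrho*w+\mathcal K_\varrho*\operatorname{curl}w,\qquad|\mathcal K_\varrho(z)|\le C|z|^{-1}1_{|z|\le\varrho},\quad|\nabla\mathcal K_\varrho(z)|\le C|z|^{-2}.\tag{11}$$

For $\varrho\le Rs(x)/2$, Hölder's inequality then gives

$$|\vartheta_\varrho*w(x)|\le C\varrho^{-1}s^{a/2}E^{1/2},\qquad|\mathcal K_\varrho*\zeta(x)|\le C\varrho^{1/2}s^{a/4}Y_4^{1/4}.\tag{12}$$

## 3. The Axisymmetric Instanton

The instanton method [15] estimates a rare event by the cheapest forcing history that produces it. Falkovich and Lebedev [16] observed that axial symmetry removes the nonlinearity from the two-dimensional instanton equations, so a round vortex can be pumped indefinitely. They set this bare solution aside and studied its fluctuation corrections in the direct cascade. Our pump is the bare solution.

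For $g=\nabla^\perp G$ define the Cameron–Martin norm

$$\|g\|_q^2=L^{-2}\sum_{k\neq0}|\hat G(k)|^2/q(k)\le C\|G\|_{H^m}^2.\tag{13}$$

Let $g$ be an adapted force with $\int_0^T\|g\|_q^2\,dt\le I$ surely. By Girsanov's theorem there is a measure $\mathbb Q$ under which $\tilde W=W-\int g\,dt$ has the original law of $W$.

The logarithm of $d\mathbb P/d\mathbb Q$ equals $-\frac12\int\|g\|_q^2\,dt$ plus a centred term of variance at most $I$. Chebyshev's inequality therefore gives, for any event $\mathcal G$,

$$\mathbb Q(\mathcal G)\ge\tfrac12\quad\Longrightarrow\quad\mathbb P(\mathcal G)\ge\tfrac14e^{-I/2-2\sqrt I}.\tag{14}$$

Choosing $g$ as a stabilizing feedback is a known device in the ergodic theory of (2); see [17].

A radial stream function $\psi$ on the plane has azimuthal velocity

$$\psi'(\rho)=-\int\hat\psi\,kJ_1(k\rho)\,\frac{d^2k}{(2\pi)^2}.$$

Let $\rho_*$ maximize (4). By the Cauchy–Schwarz inequality, the minimum of $\int|\hat\psi|^2q^{-1}d^2k/(2\pi)^2$ subject to $\psi'(\rho_*)=1$ is $1/D$. It is attained at $\hat\psi\propto q\,kJ_1(k\rho_*)$.

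Radial test functions are dense among radial $H^m$ functions. Given $\varepsilon'>0$, we can therefore fix a smooth radial $\psi_0$, supported in some $B_{\rho_0}$, such that $U_0=\nabla^\perp\psi_0$ satisfies

$$\psi_0'(\rho_*)=1,\qquad\|U_0\|_q\le(1+\varepsilon')D^{-1/2}\quad\text{for all large }L.\tag{15}$$

The field $U_0$ is a steady Euler flow. Raising its amplitude linearly from $0$ to $V$ in time $T$ costs $I\approx V^2/(DT)$. This is the exponent in (6).

## 4. Physical Considerations

The vortex must survive for a number of turnover times proportional to $VT$. It may be unstable, with growth rate of order $V$, and it sits in a turbulent flow of arbitrarily large energy. A feedback must hold it together at a cost much smaller than $V^2/T$, and this cost must not depend on $L$.

Three facts make this possible.

First, for a divergence-free $v$ and a smooth compactly supported $\Omega$,

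$$\int(\operatorname{curl}v)\,v\cdot\nabla\Omega=-\int v\otimes v:\nabla\nabla^\perp\Omega.\tag{16}$$

This follows from $(\operatorname{curl}v)\,v^\perp=v\cdot\nabla v-\nabla|v|^2/2$. The enstrophy that a perturbation draws from the vortex is thus bounded by the local *energy* of the perturbation. A drag that gains two derivatives is enough to compensate it, and such a drag has finite norm (13).

Second, the vortex can move with the large-scale flow. Only the large-scale strain has to be cancelled, and this strain is weak.

Third, the feedback can be chosen so that all terms proportional to $V$ in the equation for the perturbation have compact support. They then do not disturb the balances of Section 2 in the far field.

## 5. Equation for the Perturbation

Put

$$R=V^{(4-m)/12},\qquad\ell=R^{5/6},\qquad\lambda=R^{-1.1},\qquad\sigma=\min(0.01,\tfrac12-H).$$

We assume $A+T+r\le R^\sigma$, $L\ge V$ and $V$ large. This fixes $N=12/((4-m)\sigma)$ in Theorem 1. All constants and $o(1)$ terms below are uniform in $A,T,r,L,\nu$.

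In this section $t_0=0$, and the initial field is deterministic with

$$\int\chi|u|^2\le CAR^{2+2H},\qquad\int\chi\,\omega^4\le CAR^2.\tag{17}$$

Section 6 reduces the general case to this one.

### The filter

Let $G_1=-(2\pi)^{-1}\log(|x|/\ell)$ and $G_2=(2\pi)^{-1}K_0(\sqrt\lambda|x|)$. These are fundamental solutions of $-\Delta$ and $\lambda-\Delta$. Put $\Gamma_i=\theta(2x/\ell)G_i$. Then

$$-\Delta\Gamma_1=\delta_0-\eta_1,\qquad(\lambda-\Delta)\Gamma_2=\delta_0-\eta_2.$$

The $\eta_i$ are smooth, radial and supported in $B_\ell$. Since $\lambda\ell^2\ge1$, they satisfy $|\nabla^j\eta_i|\le C_j\ell^{-2-j}$.

The kernels $\Gamma=\Gamma_1*\Gamma_2$ and $\eta=\eta_1+\eta_2-\eta_1*\eta_2$ are supported in $B_{2\ell}$, and

$$-\Delta(\lambda-\Delta)\Gamma=\delta_0-\eta,\qquad\|\nabla^j\eta\|_2\le C_j\ell^{-1-j},\qquad(1+k^2)^2|\hat\Gamma(k)|\le C\ell^4.\tag{18}$$

For any field write $\bar v=\eta*v$ and $v^\circ=v-\bar v$.

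### The feedback

Define the centre of the vortex by $\dot X=\bar u(X,t)$, $X(0)=0$. Put

$$U=\frac tT\,U_0(x-X),\qquad w=u-VU,\qquad\zeta=\operatorname{curl}w,\qquad\phi_0=\theta\Big(\frac{x-X}{\rho_0}\Big).$$

Since $U_0$ is odd and $\eta$ is even, $\dot X=\bar w(X)$. With $\Pi$ the Leray projector, let

$$\mathcal Lv=\Pi\operatorname{div}(U\otimes v+v\otimes U),\qquad\mathcal Dw=M\,\nabla^\perp\operatorname{curl}\,\Gamma*(\phi_0w^\circ).$$

The constant $M$ is chosen below. Up to a stopping time $\tau$, also chosen below, we take

$$g=V\Big[\frac1T(U_0-\nu t\Delta U_0)(x-X)+\mathcal L(\bar w-\dot X)+\eta*\mathcal Lw^\circ+\mathcal Dw\Big].\tag{19}$$

After $\tau$ we set $g=0$.

Substitute $dW=d\tilde W+g\,dt$ in (2), and use $\Pi(U\cdot\nabla U)=0$ and $\dot X\cdot\nabla U=\mathcal L\dot X$. For $t\le\tau$ this gives

$$dw+\Pi(w\cdot\nabla w)\,dt=(\nu\Delta w+VF)\,dt+d\tilde W,\qquad F=-(\mathcal Lw^\circ)^\circ+\mathcal Dw.\tag{20}$$

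By (18),

$$(\mathcal Lw^\circ)^\circ=-\nabla^\perp(\lambda-\Delta)\Gamma*\operatorname{curl}\operatorname{div}(U\otimes w^\circ+w^\circ\otimes U).$$

Hence $F$ is supported in $B_{4\ell}$ as long as $|X|\le\ell$.

The force $F$ is also dissipative. Put $\Omega=\operatorname{curl}U$. The filter is self-adjoint, and transport by $U$ is antisymmetric. Using (16),

$$\int(\mathcal Lw^\circ)^\circ\cdot(\lambda-\Delta)w=\lambda\int w^\circ\cdot(w^\circ\cdot\nabla U)+\int\zeta^\circ\,w^\circ\cdot\nabla\Omega=O\Big(\int\phi_0|w^\circ|^2\Big).$$

Since $\nabla^\perp\operatorname{curl}w=\Delta w$, (18) gives

$$\int\mathcal Dw\cdot(\lambda-\Delta)w=-M\int\phi_0|w^\circ|^2.$$

We can therefore fix $M$, depending only on $U_0$, so that

$$\int\zeta\operatorname{curl}F+\lambda\int w\cdot F\le-\|\phi_0w^\circ\|_2^2.\tag{21}$$

### The stopping time

We separate the vorticity created near the vortex from that of the background. Write $\zeta=\zeta_b+\zeta_c$, where

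$$\partial_t\zeta_c+u\cdot\nabla\zeta_c=\nu\Delta\zeta_c+VS,\qquad\zeta_c(0)=0,$$

$$S=\operatorname{curl}F+U\cdot\nabla\zeta=U\cdot\nabla\bar\zeta-w^\circ\cdot\nabla\Omega+\eta*\operatorname{curl}\mathcal Lw^\circ+\operatorname{curl}\mathcal Dw.$$

By (20), $\zeta_b$ is advected by $u$, diffuses, and is forced by $\operatorname{curl}\tilde W$ alone. So (10) applies to it under $\mathbb Q$.

Let $\phi=\theta(x/5\ell)$ and $\zeta'=\zeta-(1-\phi)\zeta_b$. Define

$$Y=\int\chi\zeta_b^4,\qquad J=\|\zeta'\|_2^2+\lambda E+V\int_0^t\|\phi_0w^\circ\|_2^2\,dt'.$$

These are continuous adapted functionals of $u$, defined without reference to $g$. Let $\tau$ be the first time at which $Y=R^{2.04}$ or $J=R^{1.9}$, and let $\tau=T$ if there is no such time in $[0,T]$. By (17),

$$Y(0)\le CR^{2.01},\qquad J(0)\le C\ell\,Y(0)^{1/2}+\lambda E(0)=o(R^{1.9}).$$

We first record what holds pathwise for $t\le\tau$.

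Since $E\le R^3$, we have $|\dot X|\le C\ell^{-1}E^{1/2}\le CR^{2/3}$ while $|X|\le\ell$. Hence $|X|\le CTR^{2/3}<\ell$ throughout. As $\zeta=\zeta'$ on $B_{5\ell}$, interior elliptic estimates give

$$\|w\|_{H^1(B_{4\ell})}\le CR^{3/2}.\tag{22}$$

By (18), each term of $S$ has $H^1$ norm, and hence $L^4$ norm, at most $C\ell^4R^{3/2}$. Using also $\zeta_c=\zeta'-\phi\zeta_b$, we get

$$\|\zeta_c\|_4\le CVT\ell^4R^{3/2}\le V^2,\qquad\|\zeta_c\|_2\le R^{0.95}+C\ell^{1/2}R^{0.51}\le2R^{0.95}.$$

Apply (11) and (12) with $\varrho=R^{2/3}s^{a/6}$. In $\mathcal K_\varrho*\zeta_c$, use the $L^4$ bound for $|z|<V^{-4}$ and the $L^2$ bound elsewhere. The result is

$$|w|\le C\big(R^{5/6}+R^{1/3+0.51}\big)s^{a/3}+CR^{0.95}\log^{1/2}(Rs)+C\le R^{0.96}s^{a/3}.\tag{23}$$

Thus $\mu\le R^{-0.04}$.

### The cost

We estimate the last three terms of (19) using (13).

By (18), $\bar w-\dot X$ has $C^4$ norm at most $C\ell^{-2}E^{1/2}\le CR^{-1/6}$ on the support of $U$. Hence

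$$\|\mathcal L(\bar w-\dot X)\|_q\le CR^{-1/6}.$$

The smoothness of $\eta$ gives

$$\int_0^\tau\|\eta*\mathcal Lw^\circ\|_q^2\,dt\le C\int_0^\tau\|\phi_0w^\circ\|_2^2\,dt\le CR^{1.9}/V\le CR^{-2}.$$

Finally, $\|\mathcal Dw\|_q\le C\ell^4\|\phi_0w^\circ\|_{H^{m-3}}$. Interpolating between $L^2$ and the bound (22) gives

$$\int_0^\tau\|\mathcal Dw\|_q^2\,dt\le C\ell^8\,(R^{1.9}/V)^{4-m}(TR^3)^{m-3}\le CR^{-2}.$$

This is where $m<4$ is needed. Since $T\le R^{0.01}$, we have surely $\int_0^T\|g\|_q^2\,dt\le I$, with

$$\sqrt I=\frac V{\sqrt T}\Big(\|U_0\|_q+\nu T\|\Delta U_0\|_q+o(1)\Big).\tag{24}$$

In particular, the measure $\mathbb Q$ exists.

### The vortex survives

We now work under $\mathbb Q$. By (10) and (23), the drift of $Y$ before $\tau$ is at most $CR^{2.02}$.

The velocity $U$ vanishes where $\phi\ne1$. Subtracting the equation for $(1-\phi)\zeta_b$ from the curl of (20) therefore gives

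$$d\zeta'+w\cdot\nabla\zeta'\,dt=\Big[\nu\Delta\zeta'+V\operatorname{curl}F+\zeta_b\,(w\cdot\nabla\phi+\nu\Delta\phi)-2\nu\operatorname{div}(\zeta_b\nabla\phi)\Big]dt+\phi\,d\operatorname{curl}\tilde W.$$

Apply Itô's formula to $\|\zeta'\|_2^2$ and add $\lambda$ times (9). On the support of $F$ we have $\zeta'=\zeta$ and $\chi=1$. By (21), the terms proportional to $V$ make a nonpositive contribution to the drift of $J$.

The other terms are bounded as follows.

- Since $\|w\|_{L^4(B_R)}\le E^{1/4}R^{0.48}\le R^{1.23}$, the transport term satisfies
$$\Big|\int\zeta'\zeta_b\,w\cdot\nabla\phi\Big|\le CR^{0.95}R^{0.51}R^{1.23}\ell^{-1}\le CR^{1.86}.$$
- After $\nu\|\nabla\zeta'\|_2^2$ is absorbed, the viscous terms are at most $C\|\zeta_b\nabla\phi\|_2^2+C\|\zeta'\|_2\|\zeta_b\Delta\phi\|_2\le CR$.
- The energy flux contributes at most $C\lambda(\mu+R^{-2})E\le CR^{1.86}$.
- The noise contributes at most $C(\ell^2+\lambda R^2)\le CR^{5/3}$.

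The stopped martingales have bounded quadratic variation. Hence

$$\mathbb E_{\mathbb Q}Y(\tau)\le CR^{2.03},\qquad\mathbb E_{\mathbb Q}J(\tau)\le J(0)+CR^{1.87}=o(R^{1.9}).$$

Markov's inequality gives $\mathbb Q(\tau<T)=o(1)$. By (14),

$$\mathbb P(\tau=T)\ge p_V:=\tfrac14e^{-I/2-2\sqrt I}.\tag{25}$$

## 6. Transverse Structure Functions

### Proof of Theorem 1

On the event $\tau=T$ we have $u=w+VU_0(x-X(T))$, with $|w|\le R^{0.96}$ on $B_R$.

By (15), there is a point on the circle of radius $\rho_*$ where $U_0=\hat e$. On a small disc of fixed radius around it, $\hat e\cdot U_0\ge1-\varepsilon'$. Place $x+\mathbf r-X(T)$ in this disc. If $r>2\rho_0$, then $x$ lies outside the vortex. Thus

$$\delta_e\ge(1-2\varepsilon')V\quad\text{for all }x\text{ in a subset of }B_{2\ell}\text{ of area at least }c>0.\tag{26}$$

It remains to remove assumption (17). Let $u_0$ be the field at time $t_0$, and put $b=\vartheta_R*u_0$. Call a point $y$ *good* if $u_0(y+\cdot)-b(y)$ satisfies (17). By (5) and Markov's inequality, with a suitable constant in (17), the expected area of the good set is at least $L^2/2$.

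Condition on $u_0$ and fix a good point $y$. The field

$$u\big(y+x+t\,b(y),\,t_0+t\big)-b(y)$$

solves (2) with a force of the same law, because the force is homogeneous and white in time. So (25) and (26) apply to it. With $Z(y)=y+Tb(y)$, they give

$$\int_{|x-Z(y)|\le2\ell}\mathbb P\big(\delta_e(x)\ge(1-2\varepsilon')V\,\big|\,u_0\big)\,dx\ge c\,p_V.\tag{27}$$

At a good point, (23) at the initial time gives $|u_0(y+z)-b(y)|\le R^{0.96}s(z)$. It follows that

$$|b(y+z)-b(y)|\le CR^{-0.04}|z|\le|z|/(2T)\qquad\text{for all }z.$$

Hence $Z$ is injective on the good set, and its Jacobian there is at least $1/4$. Integrate (27) over good points, change variables, and average over $u_0$. This gives

$$\mathrm{Prob}\big(\delta_e\ge(1-2\varepsilon')V\big)\ge c'\ell^{-2}p_V.$$

The prefactor and the term $2\sqrt I$ contribute $o(V^2/T)$ to the exponent. Choose $\varepsilon'$ small, and then choose $C$ so that $\nu T\|\Delta U_0\|_q$ is small. Equations (15) and (24) now give (6), after $(1-2\varepsilon')V$ is renamed $V$. ∎

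### Proof of Theorem 2

Use Section 2 with $w=u$, $\zeta=\omega$, $f=0$ and $H=0$. Choose $\beta_0\in(2,4]$ with $2(1-2/\beta_0)\le\gamma$. For a level $\Lambda\le V$ put $R=C_*\Lambda T^2$, with $C_*$ a large constant. Consider

$$n_0=(TR^2+E)^{1/2},\qquad n_\beta=(T^{\beta/2}R^2+Y_\beta)^{1/\beta}\quad(\beta=\beta_0,4).$$

By (9), (10) and concavity, while $\mu T\le1$ each of these satisfies

$$dn\le\frac CT\,\big(n+n(0)\big)\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le C\,dt.$$

For $n_0$, the bound on the quadratic variation follows from $k^2q\le C$. For $n_\beta$, it follows from $k^4q\le C(1+k^2)^{-1}$ and

$$\big\|\chi|\omega|^{\beta-2}\omega\big\|_{H^{-1}}\le C\big\|\chi|\omega|^{\beta-1}\big\|_{\beta/(\beta-1)}\le Cn_\beta^{\beta-1}.$$

Outside an event of probability $6e^{-c\Lambda^2/T}$, all three martingales stay below $\Lambda$ in modulus. Suppose that $\Lambda$ exceeds a large constant times a sufficiently high power of $T$, so that $\sqrt T R^{2/\beta_0}\le\Lambda$. Gronwall's inequality then gives

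$$n_0\le CR\sqrt T,\qquad n_{\beta_0},\,n_4\le C\Lambda.$$

Apply (12) with $\varrho=(R\sqrt T/\Lambda)^{2/3}s^{a/6}$. It yields $\mu\le CT^{1/6}(\Lambda/R)^{2/3}$, so $\mu T\le1/2$ if $C_*$ is large. By continuity, these bounds hold up to time $T$.

Finally use (11) with $\varrho=R/2$ and $r\le R/4$. The difference $\mathcal K_\varrho(\cdot+\mathbf r)-\mathcal K_\varrho$ has norm at most $Cr^{1-2/\beta_0}$ in the space dual to $L^{\beta_0}$. Hence

$$|u(\mathbf r)-u(0)|\le Cr^{1-2/\beta_0}n_{\beta_0}+CrR^{-2}n_0\le C'r^{\gamma/2}\Lambda.$$

Take $\Lambda=V/(2C'r^{\gamma/2})$. All the size conditions above, including $R\le L/100$, hold in the range stated in (7). Homogeneity completes the proof. ∎

### The developing cascade

Start from rest and fix $T\ge1$. Let $L\to\infty$ and $\nu\to0$, in either order. The energy balance makes the laws of $\delta_e$ tight.

Since no constant depends on $L$ or $\nu$, every limit law satisfies, for $r\ge C(\varepsilon)$ and all large $V$,

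$$\exp\Big(-\frac{(1+\varepsilon)V^2}{2DT}\Big)\le\mathrm{Prob}(\delta_e\ge V)\le\exp\Big(-\frac{V^2}{C_\gamma r^\gamma T}\Big).\tag{28}$$

If $\delta v$ is Gaussian, its variance must therefore be at least $DT/(1+\varepsilon)$. This is a fixed fraction of all the energy injected. The variance in (1) is smaller by a factor of order $(r/L_i)^{2/3}$. **Thus (1) fails at every separation $l_f\ll r\ll L_i$.**

### The steady cascade

The threshold in (28) exceeds $u_{rms}$, whereas the closure of [4] is intended for $|\delta v|\ll u_{rms}$. Theorem 1 reaches that regime too.

Fix a small $\nu$. Take flows started from rest in boxes $L_j\to\infty$, and observe them at times $t_j\to\infty$. Assume only the Kolmogorov bound that [4] itself asserts at fourth order:

$$\langle|u(x+z)-u(x)|^4\rangle^{1/4}\le K\max(1,|z|)^{1/3}\qquad\text{for all }z\text{ and }t\le t_j.\tag{29}$$

This implies (5), as we now show. Put $y=\langle\omega^4\rangle^{1/4}$ and $G=\langle\omega^2|\nabla\omega|^2\rangle^{1/2}$. Write

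$$\omega=\vartheta_1*\omega+\operatorname{curl}(u-\vartheta_1*u).$$

Multiply by $\omega^3$, average, and integrate the second term by parts. By (29),

$$y^4\le CKy^3+3KyG.$$

Thus $G\ge y^3/(6K)$ whenever $y\ge2CK$. Itô's formula gives $dy^4/dt\le-12\nu G^2+Cy^2$. Therefore $y^4\le C(K^4+K^2/\nu)$ at all times.

Apply Theorem 1 with $H=1/3$, $T=1/(C\nu)$ and $t_0=t_j-T$. Every limit law then satisfies

$$\mathrm{Prob}(\delta_e\ge V)\ge e^{-C\nu V^2}\qquad\text{for }r\ge C,\ V\ge V_0(K,\nu,r).\tag{30}$$

Here $C$ depends only on $q$. The threshold $V_0$ does not depend on time or on the box, so it stays fixed while $u_{rms}$ grows. **A steady cascade obeying (29) violates (1) for all $C\le r/l_f\le c\,(Re/C_T)^{3/2}$.**

## 7. Longitudinal Velocity Differences

The proofs apply to every direction $\hat e$, so (28) and (30) hold for both tails of $\delta u$. Write either lower bound as $e^{-V^2/2\Sigma^2}$. Then $\Sigma^2=DT/(1+\varepsilon)$ in the developing cascade, and $\Sigma^2=1/(2C\nu)$ in the steady one. Choosing $V^2=n\Sigma^2$ gives, for all large even $n$,

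$$\langle(\delta u)^n\rangle\ge(n\Sigma^2)^{n/2}e^{-n/2}.\tag{31}$$

The longitudinal solution in Section 6 of [4] has $\langle(\delta u)^n\rangle=A_nr^{n/3}$, with

$$A_{n+1}=\frac{A_2^2\,n(n-1)(n-2)A_{n-3}+9n(n-1)A_{n-2}+11A_2\,nA_{n-1}}{n+10}.$$

Choose $B\ge\max(1,A_2)$ so large that $A_2^2/B^2+9/B^{3/2}+11A_2/B\le1$. Induction gives $|A_n|\le(Bn)^{n/2}$.

This contradicts (31) as soon as $\Sigma^2>3Br^{2/3}$. The longitudinal solution therefore fails at high orders, in the same ranges of $r$ as (1), up to constant factors.

## 8. Summary and Conclusions

For the forcing (3), the Navier–Stokes equations exclude the Gaussian Kolmogorov law (1). They give the bounds (28) in its place. The far tails lie between two Gaussians whose variances are proportional to the total injected energy, and they depend on the separation more weakly than any power. A single vortex of the forcing scale, placed at one of the two points, already gives the lower bound. The effect seen in [5] thus persists in the tails at $r\gg l_f$.

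These results concern tails and high moments, and the thresholds are large. They do not determine the exponents $\zeta_n$ at a fixed order, and they do not exclude a nearly Gaussian core such as that observed in [2,3,5]. We have not proved that an inverse cascade develops. The bounds (28) hold whether or not it does, while (30) assumes (29).

Two questions remain open: whether the lower bound on $q$ in (3) can be removed, and whether the factor $r^\gamma$ in (7) is needed.
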